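# Sharp oracle inequalities under interval censoring case 1 with arbitrary examination times

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the estimation of a cumulative distribution function from current status data when nothing is assumed on the law of the examination time. Brunel and Comte (2009) proved an oracle inequality for a penalized mean square estimator. It holds in expectation and in empirical norm, for particular bases, and for an examination density bounded from above and from below. Two monotone estimators are considered here, for an arbitrary countable collection of linear models. The first one satisfies an oracle inequality for the integrated risk without any of these conditions. The second one satisfies an oracle inequality with leading constant one and exponential deviations. For a model of dimension $D$ and a confidence level $1-e^{-x}$, its excess risk is of order $(D\wedge n^{1/3}+x)/n$, and this order is proved to be optimal. The method also removes the factor $\log(n/D)$ from the best known deviation bound in distribution-free linear regression.

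## 1. Introduction

Consider a lifetime $X$ with cumulative distribution function (cdf) $F$, and an independent examination time $U$ with law $G$. Under interval censoring case 1, one observes $n$ independent copies of $(U,\delta)$, where $\delta=\mathbb I_{(X\le U)}$. The nonparametric maximum likelihood estimator (NPMLE) converges at rate $n^{-1/3}$, see Groeneboom and Wellner (1992) and van de Geer (1993). To benefit from the smoothness of $F$, Brunel and Comte (2009) select a least squares estimator $\hat F_{\hat m}$ among linear spaces $S_m$ of dimension $D_m$. Their main result, Theorem 4.1, bounds the expected empirical loss of $\hat F_{\hat m}$ by a multiple of the best sum of a squared bias and of $D_m/n$. The density $g$ of $G$ must be bounded away from zero and infinity on a compact interval. The spaces are nested trigonometric, polynomial or wavelet spaces of restricted dimension, and the constants depend on $g$ and on the basis.

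Later work followed two lines. The first one is specific to current status data. Plancade (2013) includes a covariate, proves minimax lower bounds, and shows that the inequality in empirical norm needs no condition on the design. Her inequality for the integrated risk still requires two-sided bounds on the design density and conditions on the spaces. Efromovich (2021, 2022) obtains asymptotically exact minimax constants, a question that we do not address.

The second line is distribution-free regression, which applies since $\mathbb E(\delta\mid U)=F(U)$. For one space of dimension $D$ and any $G$, Forster and Warmuth (2002) bound the expected excess risk by a multiple of $D/n$. Combined with standard aggregation, this gives an oracle inequality in expectation with leading constant one, for an estimator which is not monotone. However, the excess risk may be negative, so its mean does not control its deviations. Mourtada, Vaškevičius and Zhivotovskiy (2022) show that both the Forster–Warmuth and the truncated least squares estimators can have a constant excess risk with constant probability. They build another estimator, depending on $x$, whose excess risk is of order

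$$\frac{D\log(n/D)+x}{n}\tag{1.1}$$

with probability $1-e^{-x}$. Tajdini *et al.* (2026) report (1.1) as the best known guarantee.

Our main result, Theorem 4.1, provides a nondecreasing estimator $\tilde F$ such that, for all $F$, $G$ and $x>0$, with probability at least $1-e^{-x}$,

$$\|\tilde F-F\|_G^2\le\inf_m\Big\{\inf_{t\in S_m}\|t-F\|_G^2+C\,\frac{D_m+L_m+x}{n}\Big\}.\tag{1.2}$$

Here $\|\cdot\|_G$ is the norm of $\mathbb L^2(G)$ and $C$ is a numerical constant. The spaces are arbitrary, and the $L_m$ are the usual weights; one can take $L_m=D_m$ for nested spaces. Thus the conditions of Brunel and Comte disappear, the leading constant is one, and the logarithm of (1.1) is removed. Three ingredients appear to be new:

- a comparison of the empirical and integrated norms on monotone functions, with a remainder of order $1/n$;
- an aggregation over all subsamples, in which the cost of discarding the harmful observations is paid by the bias of the model;
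- a rearrangement which costs only $O(1/n)$, although $G$ is unknown.

Section 2 describes the model and two estimators. The simpler one is studied in Section 3. Inequality (1.2) and its optimality are the subject of Section 4. Section 5 extends the result to regression with unbounded responses. The proofs are gathered in Section 6.

## 2. Definition of the estimators

### 2.1. Model and assumptions

Let $(U_i,\delta_i)_{1\le i\le n}$ be the observations. The cdf $F$ of $X\ge0$ and the probability measure $G$ on $\mathbb R$ are unknown and arbitrary; both may have atoms. We write

$$\|t\|_G^2=\int t^2\,dG,\qquad \|t\|_n^2=\frac1n\sum_{i=1}^nt^2(U_i),\qquad \ell(t)=\|t-F\|_G^2 .$$

The Euclidean norm is denoted by $|\cdot|$, and $\mathcal F$ is the set of nondecreasing functions from $\mathbb R$ to $[0,1]$. We work in the following setting.

$(\mathcal H)$ $(S_m)_{m\in\mathcal M}$ is a finite or countable collection of linear spaces of measurable functions, with dimensions $1\le D_m<\infty$. The weights $L_m\ge0$ satisfy $\sum_me^{-L_m}\le1$.

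The squared bias of $S_m$ is $b_m=\inf_{t\in S_m}\ell(t)$.

**Remark 2.1.** To estimate $F$ on $[0,1]$ only, take functions vanishing outside $[0,1]$, and replace each observation with $U_i\notin[0,1]$ by $(-1,0)$. The result is again a current status sample. Our oracle inequalities then hold with all norms restricted to $[0,1]$.

### 2.2. The two estimators

#### 2.2.1. Isotonized regression estimator

Let $\hat F_m$ minimize $\gamma_n(t)=n^{-1}\sum_i(\delta_i-t(U_i))^2$ over $S_m$, and set

$$\hat m=\arg\min_m\Big\{\gamma_n(\hat F_m)+\frac{2D_m+4L_m}{n}\Big\},\qquad F^\uparrow\in\arg\min_{h\in\mathcal F}\|h-\hat F_{\hat m}\|_n .$$

This is the procedure of Brunel and Comte, followed by an isotonic regression. Any monotone interpolation may be used between the $U_i$.

#### 2.2.2. Aggregated estimator

Let $n\ge6$, $N=2\lfloor n/6\rfloor\ge n/6$ and $\mathcal K=\{N/2+1,\dots,N\}$. We use three consecutive blocks of $N$ observations.

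*Step 1: candidates.* For $J\subset\{1,\dots,N\}$, $y\in\mathbb R^J$ and a point $u$, define

$$q_{m,J,y}(u)=t(u),\quad\text{where } t\in S_m\text{ minimizes }\sum_{i\in J}(y_i-t(U_i))^2+t^2(u).\tag{2.1}$$

This value does not depend on the minimizer. It is the unregularized predictor of Vovk (2001) and Azoury and Warmuth (2001). For $\theta=(m,\omega,k)\in\mathcal M\times\{0,1\}^N\times\mathcal K$, let $f_\theta$ be the truncation to $[0,1]$ of $q_{m,J,y}$, with

$$J=\{i<k:\omega_i=1\},\qquad y=(\delta_i)_{i\in J}.$$

The prior $\pi$ gives mass $\frac12e^{-L_m}2^{-N}(2/N)$ to this index. The remaining mass, which is at least $1/2$, goes to one more candidate: the NPMLE $\check F$ of the first block.

*Step 2: aggregation.* Let $\phi(z)=1+z+z^2/2$ and $\pi_1=\pi$. For $j=1,\dots,N$, set $\hat f_j=\int f_\theta\,\pi_j(d\theta)$ and

$$z_j(\theta)=\frac12(f_\theta-\hat f_j)(U_{N+j})\Big[\delta_{N+j}-\frac{(3\hat f_j+f_\theta)(U_{N+j})}4\Big],\qquad \pi_{j+1}(d\theta)\propto\phi(z_j(\theta))\,\pi_j(d\theta).$$

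Then put $F^\circ=N^{-1}\sum_{j=1}^N\hat f_j$. This is a variant of the exponential weights with second order correction of Wintenberger (2017) and van der Hoeven *et al.* (2023). The function $\phi$ comes from Catoni (2012).

*Step 3: rearrangement.* Let $\mathsf Ry$ be the vector $y$ sorted in nondecreasing order, and let

$$\mathsf Ty=\mathsf R\big((y+\mathsf Ry)/2\big),\qquad (\mathsf Ty)_0=0 .$$

Given $f:\mathbb R\to[0,1]$ and points $u_1,\dots,u_l$, let $y=(f(u_{(1)}),\dots,f(u_{(l)}))$, where $u_{(1)}\le\dots\le u_{(l)}$. Define $\mathsf M(f;u_1,\dots,u_l)(u)$ as the mean of $(\mathsf Ty)_j$ over the integers $j$ such that

$$\#\{i:u_i<u\}\le j\le\#\{i:u_i\le u\}.$$

This function belongs to $\mathcal F$, and so does the final estimator

$$\tilde F=\frac2N\sum_{k\in\mathcal K}\mathsf M(F^\circ;U_{2N+1},\dots,U_{2N+k-1}).\tag{2.2}$$

Rearrangement is known to reduce the loss when the reference measure is given, see Chernozhukov *et al.* (2009). The midpoint in $\mathsf T$ provides the margin needed when this measure is unknown.

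### 2.3. Spaces of approximation

Any collection with distinct dimensions satisfies $(\mathcal H)$ with $L_m=D_m$. This covers the nested collections of Brunel and Comte, with no bound on the dimension, and also Laguerre or Hermite spaces on unbounded sets. For the rates we use the following collection.

[DP] For integers $j,r\ge0$, $S_{(j,r)}$ is the space of piecewise polynomials of degree at most $r$ on the regular partition of $[0,1]$ into $2^j$ intervals. Here $D_{(j,r)}=(r+1)2^j$, and we take $L_{(j,r)}=j+r+2\le2D_{(j,r)}$.

## 3. Study of the isotonized estimator

### 3.1. Comparison of the norms

In earlier proofs, the conditions on $g$ and on the bases serve to compare $\|\cdot\|_n$ and $\|\cdot\|_G$ on the models. On monotone functions, no condition is needed.

**Theorem 3.1.** *For all $F$, $G$ and $\varepsilon\in(0,1]$, there is a random variable $W$ such that*

$$\forall h\in\mathcal F,\qquad\Big|\|h-F\|_n^2-\|h-F\|_G^2\Big|\le\varepsilon\|h-F\|_G^2+\frac Wn,\tag{3.1}$$

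*with $\mathbb EW\le6/\varepsilon$ and $\mathbb P(W>(6+4x)/\varepsilon)\le e^{-x}$ for all $x>0$.*

The usual argument based on the entropy of $\mathcal F$ only gives a remainder of order $n^{-2/3}$. Such a remainder would erase any gain due to smoothness.

### 3.2. Oracle inequality

**Theorem 3.2.** *Under $(\mathcal H)$, for all $F$ and $G$,*

$$\mathbb E\|F^\uparrow-F\|_n^2\le\inf_m\Big\{3b_m+8\frac{D_m+L_m}n\Big\},\tag{3.2}$$

$$\mathbb E\|F^\uparrow-F\|_G^2\le\inf_m\Big\{6b_m+16\frac{D_m+L_m}n\Big\}+\frac{24}n.\tag{3.3}$$

Inequality (3.2) is of a classical type, see Plancade (2013). The new part is (3.3).

**Remark 3.1.** These bounds do not hold with exponential deviations. Let $G(\{2\})=n^{-2}=1-G(\{1\})$ and $F(1)=1$. Take a single model, spanned by a function $t$ with $t(1)=1$ and $t(2)=\sqrt n$. Its squared bias is at most $1/n$. With probability at least $1/(2n)$, exactly one $U_i$ equals 2. The least squares coefficient is then $(n-1+\sqrt n)/(2n-1)$, and on this event $\ell(F^\uparrow)$ tends to $1/4$. This motivates the second estimator.

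## 4. Study of the aggregated estimator

**Theorem 4.1.** *Assume $(\mathcal H)$, let $\tilde F$ be defined by (2.2), and set*

$$B=\inf_{m\in\mathcal M}\Big\{b_m+\frac{12D_m+4L_m}N\Big\}.$$

*For all $F$, $G$ and $x>0$,*

$$\mathbb P\Big(\|\tilde F-F\|_G^2>B+\frac{9+1068\,x}N\Big)\le e^{-x},\qquad \mathbb E\|\tilde F-F\|_G^2\le B+\frac9N.\tag{4.1}$$

*Moreover,*

$$\mathbb P\Big(\|\tilde F-F\|_G^2>\|\check F-F\|_G^2+\frac{9+296\,x}N\Big)\le e^{-x}.\tag{4.2}$$

The estimator does not depend on $x$. Since $\tilde F\in\mathcal F$, Theorem 3.1 also gives a bound for the loss used by Brunel and Comte.

**Corollary 4.1.** *Under $(\mathcal H)$, for all $F$, $G$ and $\varepsilon\in(0,1]$,*

$$\mathbb E\|\tilde F-F\|_n^2\le(1+\varepsilon)\Big(B+\frac9N\Big)+\frac6{\varepsilon n}.$$

To use (4.2), we recall a known bound. The NPMLE is a least squares estimator over the convex class $\mathcal F$. The $\epsilon$-entropy of $\mathcal F$ in $\mathbb L^2(Q)$ is at most a numerical multiple of $1/\epsilon$, for every probability measure $Q$ (van der Vaart and Wellner (1996), Theorem 2.7.5). The bound for bounded regression in Koltchinskii (2011), Section 5.1, then gives a numerical constant $C_0$ such that, for all $F$, $G$ and $x>0$,

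$$\mathbb P\big(\ell(\check F)>C_0(N^{-2/3}+x/N)\big)\le e^{-x}.\tag{4.3}$$

We can now identify the best possible remainder. Let

$$\mathcal R_n(D,x)=\sup_{\dim S\le D}\ \inf_{\hat F}\ \inf\Big\{r:\ \sup_{F,G}\mathbb P\Big(\ell(\hat F)-\inf_{t\in S}\ell(t)>r\Big)\le e^{-x}\Big\},$$

where $\hat F$ ranges over all estimators, which may depend on $S$ and $x$.

**Theorem 4.2.** *There are numerical constants $c,C>0$ such that, for $n\ge6$, $D\ge1$ and $3\le x\le n$,*

$$c\,\frac{D\wedge n^{1/3}+x}n\le\mathcal R_n(D,x)\le C\,\frac{D\wedge n^{1/3}+x}n .$$

*The upper bound is attained by $\tilde F$, simultaneously for all $x$.*

In the range $D\le n^{1/3}$, the logarithm in (1.1) is of order $\log n$. The dimension term is therefore improved by a factor $\log n$ throughout this range.

**Proposition 4.1.** *Let $G$ be supported in $[0,1]$, use the collection* [DP]*, and let $\alpha>0$. Assume one of the following:*

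*(i) $G$ has a density bounded by $g_1$, and $F$ lies in a ball of radius $R$ of the Besov space $\mathcal B_{\alpha,2,\infty}([0,1])$;*

*(ii) $G$ is arbitrary, and $F$ lies in a Hölder ball of order $\alpha$ and radius $R$ on $[0,1]$.*

*Then, with $\beta=\alpha\vee1$ and with probability at least $1-e^{-x}$,*

$$\|\tilde F-F\|_G^2\le C_1n^{-2\beta/(2\beta+1)}+Cx/n,$$

*where $C$ is numerical and $C_1$ depends only on $\alpha$, $R$ and, in case (i), $g_1$.*

*Proof.* For $\alpha\le1$, use (4.2) and (4.3). For $\alpha>1$, take $r=\lfloor\alpha\rfloor+1$. Then $b_{(j,r)}\le C'2^{-2j\alpha}$. In case (ii) this is Taylor's formula. In case (i) it follows from the bound $C(\alpha)R2^{-j\alpha}$ on the $\mathbb L^2([0,1])$ distance from $F$ to $S_{(j,r)}$, see Lemma 12 in Barron *et al.* (1999). Apply (4.1) with $2^j$ of order $n^{1/(2\alpha+1)}$. □

## 5. Extension to regression with unbounded responses

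Steps 1 and 2 do not use the monotonicity of $F$, and they can be adapted to heavy tails. In this section, $(U_i,Y_i)_{1\le i\le n}$ are i.i.d., $U_i$ has law $G$ on an arbitrary measurable space, and $F(u)=\mathbb E(Y\mid U=u)$.

**Theorem 5.1.** *Assume $(\mathcal H)$, and let $\sigma>0$, $n\ge4$ and $N=2\lfloor n/4\rfloor$. There is an estimator $F^\circ$, built from the data, $\sigma$ and $(S_m,L_m)_m$, with the following property. For every law such that $\mathbb E(Y^2\mid U)\le\sigma^2$ and every $x>0$, with probability at least $1-e^{-x}$,*

$$\|F^\circ-F\|_G^2\le\inf_m\Big\{b_m+36\sigma^2\,\frac{31D_m+4L_m+844\,x}N\Big\}.$$

With the single model of linear functions on $\mathbb R^D$, the excess risk is of order $\sigma^2(D+x)/n$. The assumption is exactly that of Mourtada *et al.* (2022). Their factor $\log(n/D)$ is thus unnecessary, and so is the knowledge of $x$. Taking $Y=\delta$, the theorem also covers current status data with covariates, as in Plancade (2013), for any law of the design.

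**Concluding remarks.** The estimator $F^\uparrow$ only adds one isotonic regression to the usual procedure. In contrast, $\tilde F$ involves exponentially many candidates, and its constants have not been optimized. We do not know whether (1.2) can be obtained in polynomial time for general spaces.

## 6. Proofs

### 6.1. Exponential bounds

For $c>0$, let $\mathcal E(c)$ be the set of random variables $\xi$ such that $\mathbb Ee^{\xi/c}\le1$. We use the following facts without further mention.

- If $\xi\in\mathcal E(c)$, then $\mathbb E\xi\le0$ and $\mathbb P(\xi>cx)\le e^{-x}$. Any smaller variable is in $\mathcal E(c)$, and $a\xi\in\mathcal E(ac)$ for $a>0$.
- If $\xi\in\mathcal E(c)$ and $\xi'\in\mathcal E(c')$, then $\xi+\xi'\in\mathcal E(c+c')$, by Hölder's inequality.
- $\mathcal E(c)$ is stable under conditional expectations and under averages with nonrandom weights, by Jensen's inequality.

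The next lemma is a version, with a variance term, of the reverse and forward martingale argument of Aden-Ali *et al.* (2023). Mathiasen *et al.* (2026) adapt the same argument to agnostic classification.

**Lemma 6.1.** *Let $Z_1,\dots,Z_N$ be i.i.d. with law $P$. For $k\in\mathcal K$, let $w(z;z_1,\dots,z_{k-1})$ and $v(z;z_1,\dots,z_{k-1})$ be bounded measurable functions, symmetric in $z_1,\dots,z_{k-1}$. Assume that, for some $\kappa>0$ and $d\ge0$, one always has*

$$|w|\le\kappa,\qquad w^2\le\kappa v,\qquad\sum_{i=1}^k(w+v)\big(z_i;(z_j)_{j\le k,\,j\ne i}\big)\le d .$$

*Set $\mu_k=\int(w-v)(z;Z_1,\dots,Z_{k-1})P(dz)$. Then $\sum_{k\in\mathcal K}\mu_k-d\log2\in\mathcal E(2\kappa)$.*

*Proof.* Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $e^{\pm w/\kappa}\le1+(v\pm w)/\kappa$. Put $w_k=w(Z_k;Z_1,\dots,Z_{k-1})$.

Let $\mathcal G_k$ be the $\sigma$-field of events that are invariant under the permutations of $Z_1,\dots,Z_k$. Averaging over these permutations gives

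$$\mathbb E(e^{w_k/\kappa}\mid\mathcal G_k)\le1+\frac d{k\kappa}\le e^{d/(k\kappa)}.$$

The $w_j$ with $j>k$ are $\mathcal G_k$-measurable. We condition successively, starting from the smallest $k$, and use $\sum_{k\in\mathcal K}1/k\le\log2$. This gives $\sum_kw_k-d\log2\in\mathcal E(\kappa)$.

On the other hand, $\mathbb E(e^{-w_k/\kappa}\mid Z_1,\dots,Z_{k-1})\le e^{-\mu_k/\kappa}$. Hence $\sum_k(\mu_k-w_k)\in\mathcal E(\kappa)$. It remains to add the two variables. □

### 6.2. Proof of Theorem 3.1

For $s,s'\in[0,1]$, let $B_{s,s'}=\{F\le s,\ h>s'\}$ if $s<s'$, and $B_{s,s'}=\{F>s,\ h\le s'\}$ otherwise. For fixed $u$, the pairs $(s,s')$ such that $u\in B_{s,s'}$ form a triangle of area $(h-F)^2(u)/2$. Therefore

$$(h-F)^2=2\int_0^1\!\!\int_0^1\mathbb I_{B_{s,s'}}\,ds\,ds'.\tag{6.1}$$

Let $\mathcal C_s^+$ be the family of intersections of $\{F\le s\}$ with upper half-lines, and $\mathcal C_s^-$ the family of intersections of $\{F>s\}$ with lower half-lines. Here $\emptyset$ and $\mathbb R$ count as half-lines. Each family is totally ordered by inclusion and does not depend on $h$. With $G_n$ the empirical measure of the $U_i$, set

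$$\zeta_s^\pm=n\sup_{B\in\mathcal C_s^\pm}\big(|G_n(B)-G(B)|-\varepsilon G(B)\big).$$

As $h$ is nondecreasing, $B_{s,s'}$ belongs to $\mathcal C_s^+$ if $s<s'$ and to $\mathcal C_s^-$ otherwise. By (6.1), Inequality (3.1) holds with

$$W=2\int_0^1\big[(1-s)\zeta_s^++s\,\zeta_s^-\big]ds .$$

Let $\zeta$ be one of the $\zeta_s^\pm$. By approximation, its supremum may be restricted to half-lines with rational endpoints. Extend $(U_i)$ to an infinite i.i.d. sequence, let $\tau$ be an independent Poisson variable with mean $n$, and let $Q(B)=\#\{i\le\tau:U_i\in B\}$. Then $Q$ is a Poisson process with intensity $nG$. Since $e^{\pm\varepsilon}-1\le\pm\varepsilon+\varepsilon^2$, the two processes

$$\exp\big\{\varepsilon\big[\pm(Q(B)-nG(B))-\varepsilon nG(B)\big]\big\}$$

are supermartingales along any finite increasing sequence of sets $B$. By the maximal inequality, the supremum of each bracket exceeds $x$ with probability at most $e^{-\varepsilon x}$.

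Now $Q\ge nG_n$ on $\{\tau\ge n\}$, and $Q\le nG_n$ on $\{\tau\le n\}$. These events are independent of $G_n$. Each has probability at least $1/2$, because $n$ is a median of $\tau$. Thus $\mathbb P(\zeta>x)\le4e^{-\varepsilon x}$, and

$$\mathbb Ee^{\varepsilon\zeta/2}\le\int_0^\infty(1\wedge4y^{-2})\,dy=4 .$$

It follows that $W-(4\log4)/\varepsilon\in\mathcal E(4/\varepsilon)$. Since $4\log4\le6$, the theorem is proved. □

### 6.3. Proof of Theorem 3.2

We condition on the $U_i$ and identify a function with the vector of its values at these points. Let $e=(\delta_i-F(U_i))_i$, and fix $m$ and $t\in S_m$. Let $\Pi_{m'}$ be the orthogonal projector onto $S_m+S_{m'}$, and let $\Gamma$ be an independent standard Gaussian vector of this space. Hoeffding's lemma gives

$$\mathbb E\exp|\Pi_{m'}e|^2=\mathbb E\exp(\sqrt2\langle\Gamma,e\rangle)\le\mathbb E\exp(|\Gamma|^2/4)\le2^{(D_m+D_{m'})/2}.$$

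Hence $\xi=\sup_{m'}\{|\Pi_{m'}e|^2-(D_m+D_{m'})/2-L_{m'}\}$ belongs to $\mathcal E(1)$. By the definition of $\hat m$,

$$|\hat F_{\hat m}-F|^2\le|t-F|^2+2\langle e,\hat F_{\hat m}-t\rangle+2(D_m-D_{\hat m})+4(L_m-L_{\hat m}).$$

Moreover, $2\langle e,\hat F_{\hat m}-t\rangle\le\frac12|\hat F_{\hat m}-F|^2+\frac12|t-F|^2+4|\Pi_{\hat m}e|^2$. Therefore

$$|\hat F_{\hat m}-F|^2\le3|t-F|^2+8(D_m+L_m)+8\xi .$$

The vector $F^\uparrow$ is the projection of $\hat F_{\hat m}$ onto a closed convex set containing $F$, so $|F^\uparrow-F|\le|\hat F_{\hat m}-F|$. Taking expectations yields (3.2). Theorem 3.1 with $\varepsilon=1/2$ then yields (3.3). □

### 6.4. Proof of Theorem 4.1

We prove one lemma for each step of the construction. The first two are stated for a general response $Y$ in place of $\delta$, with $F=\mathbb E(Y\mid U=\cdot)$. Throughout, $I$ is a closed interval of length 1 containing 0, and $\bar a$ is the point of $I$ nearest to $a$.

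#### 6.4.1. The candidates

Fix $m$ and $t\in S_m$. Let $\omega$ be uniform on $\{0,1\}^N$ and independent of the data. Define

$$A=\{u:\operatorname{dist}(t(u),I)\le12/5\},\qquad J_k=\{i<k:\ \omega_i=1,\ U_i\in A\}.\tag{6.2}$$

**Lemma 6.2.** *Assume that $Y\in I$, and let $f_k=\bar q_{m,J_k,y}$ with $y=(Y_i)_{i\in J_k}$. Then*

$$2\sum_{k\in\mathcal K}\int_A\big[(f_k-F)^2-(t-F)^2\big]dG-16D_m\log2\ \in\ \mathcal E(768).$$

*Proof.* We begin with a deterministic inequality. Consider finitely many pairs $(u_i,y_i)$ with $y_i\in I$. Let $H$ be the orthogonal projector onto $\{(s(u_i))_i:s\in S_m\}$, and put $p=Hy$ and $t_i=t(u_i)$. The prediction (2.1) at $u_i$, computed from the other pairs, is $q_i=p_i-H_{ii}y_i$. Thus $\sum_i|q_i-p_i|\le\operatorname{tr}H\le D_m$.

The maps $a\mapsto\bar a$ and $a\mapsto a-\bar a$ are both nondecreasing. Hence $(a-b)^2\ge(\bar a-\bar b)^2+[(a-\bar a)-(b-\bar b)]^2$ for all real $a,b$. It follows that

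$$\begin{aligned}(y_i-p_i)^2+(p_i-t_i)^2&\ge(y_i-\bar p_i)^2+(\bar p_i-\bar t_i)^2+(p_i-\bar p_i)^2+[(p_i-\bar p_i)-(t_i-\bar t_i)]^2\\&\ge(y_i-\bar q_i)^2+(\bar q_i-\bar t_i)^2-4|p_i-q_i|+\tfrac12(t_i-\bar t_i)^2\\&\ge(y_i-\bar q_i)^2+\tfrac13(\bar q_i-t_i)^2-4|p_i-q_i| .\end{aligned}$$

The second line uses that $c\mapsto(y_i-c)^2+(c-\bar t_i)^2$ is 4-Lipschitz on $I$. The third uses $(a+b)^2\le3a^2+\frac32b^2$. By Pythagoras' theorem, the left-hand sides sum to $\sum_i(y_i-t_i)^2$. Therefore

$$\sum_i\Big[(y_i-\bar q_i)^2-(y_i-t_i)^2+\tfrac13(\bar q_i-t_i)^2\Big]\le4D_m.\tag{6.3}$$

We now apply Lemma 6.1 to $Z_i=(U_i,Y_i,\omega_i)$. For $z=(u,y,o)$, let $a(z)=o\,\mathbb I_A(u)$. Let $f$ be the truncated prediction at $u$ computed from those of $z_1,\dots,z_{k-1}$ for which $a=1$. Set

$$v=\tfrac16a(z)(f-t(u))^2,\qquad w=a(z)\big[(y-f)^2-(y-t(u))^2\big]+v .$$

Inequality (6.3), applied to the points with $a=1$, is the summation condition with $d=4D_m$. Next,

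$$w=a(z)(f-t(u))\big[\tfrac76(f-y)+\tfrac56(t(u)-y)\big].$$

For $u\in A$, the bracket is at most $\frac76+\frac56\cdot\frac{17}5=4$ in absolute value, and $|f-t(u)|\le\frac{17}5$. So we may take $\kappa=96$. Finally, $\mu_k=\frac12\int_A[(f_k-F)^2-(t-F)^2]dG$. Multiplying the conclusion of Lemma 6.1 by 4 ends the proof. □

#### 6.4.2. The aggregation

**Lemma 6.3.** *Let $(f_\theta)$ be a fixed measurable family of $I$-valued functions. Let $\pi$ and $\rho$ be fixed probability measures on its index set, with Kullback divergence $K(\rho,\pi)<\infty$. Assume that $\mathbb E((Y-c)^2\mid U)\le1$ for all $c\in I$. Then the output of Step 2 satisfies*

$$N\Big(\ell(F^\circ)-\int\ell(f_\theta)\rho(d\theta)\Big)-4K(\rho,\pi)\in\mathcal E(8).$$

*Proof.* Evaluate all functions at $U=U_{N+j}$, and write $Y=Y_{N+j}$. Then

$$4z_j(\theta)=(Y-\hat f_j)^2-(Y-f_\theta)^2+\tfrac12(f_\theta-\hat f_j)^2,\qquad\int z_j\,d\pi_j=-\frac18\int(f_\theta-\hat f_j)^2d\pi_j .$$

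Given the past and $U$, the mean of $z_j^2(\theta)/2$ is at most $(f_\theta-\hat f_j)^2/8$. Let $\mathbb E_j$ be the expectation given the past, and put $\Delta_j(\theta)=(\ell(\hat f_j)-\ell(f_\theta))/4$. We obtain

$$\mathbb E_j\int\phi(z_j)\,d\pi_j\le1,\qquad\mathbb E_j\,\phi(-z_j(\theta))\le1-\Delta_j(\theta)\le e^{-\Delta_j(\theta)}.\tag{6.4}$$

By the first inequality, $M=\int\prod_j\phi(z_j)\,d\pi=\prod_j\int\phi(z_j)\,d\pi_j$ has mean at most 1. Jensen's inequality gives $\int\sum_j\log\phi(z_j)\,d\rho\le K(\rho,\pi)+\log M$. Hence

$$\int\sum_j\log\phi(z_j)\,d\rho-K(\rho,\pi)\in\mathcal E(1).$$

Since $\phi(z)\phi(-z)=1+z^4/4\ge1$, the second inequality in (6.4) shows that $\sum_j[\Delta_j(\theta)-\log\phi(z_j(\theta))]\in\mathcal E(1)$ for each $\theta$. We average this variable with respect to $\rho$, add the previous one, and multiply by 4. The result follows because $N\ell(F^\circ)\le\sum_j\ell(\hat f_j)$. □

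#### 6.4.3. The rearrangement

**Lemma 6.4.** *Let $f:\mathbb R\to[0,1]$ be a fixed measurable function, and let $\tilde f$ be given by (2.2) with $f$ in place of $F^\circ$. If $F\in\mathcal F$, then*

$$N(\ell(\tilde f)-\ell(f))-\tfrac{80}9\log2\in\mathcal E(288).$$

*Proof.* Take $u_1\le\dots\le u_k$ and $y=(f(u_i))_i$, and identify $F$ with the nondecreasing vector $(F(u_i))_i$. Put $r=\mathsf Ry$ and $z=(y+r)/2$. Sorting a vector does not increase its distance to a nondecreasing vector. Hence

$$|\mathsf Ty-F|^2\le|z-F|^2=\tfrac12|y-F|^2+\tfrac12|r-F|^2-\tfrac14|y-r|^2\le|y-F|^2-\tfrac14|y-r|^2 .$$

For the same reason $|\mathsf Ty-r|\le|z-r|=|y-r|/2$, so that $|\mathsf Ty-y|\le\frac32|y-r|$. Consequently

$$|\mathsf Ty-F|^2+\tfrac19|\mathsf Ty-y|^2\le|y-F|^2.\tag{6.5}$$

Let $y^{(i)}$ be $y$ without its $i$th coordinate, and let $q_i=(\mathsf Ty^{(i)})_{i-1}$. We claim that

$$\sum_{i=1}^k|q_i-(\mathsf Ty)_i|\le2.\tag{6.6}$$

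Set $r_0=0$, $r_{k+1}=1$, $z_j^\pm=(y_j+r_{j\pm1})/2$, $s^\pm=\mathsf Rz^\pm$ and $s_0^-=0$. Deleting one coordinate interlaces the sorted values: $r_l\le(\mathsf Ry^{(i)})_l\le r_{l+1}$. The coordinate $j\ne i$ of $y$ has position $j$ or $j-1$ in $y^{(i)}$. Thus, coordinatewise,

$$(z^-)^{(i)}\le\tfrac12(y^{(i)}+\mathsf Ry^{(i)})\le(z^+)^{(i)}.$$

Sorting preserves coordinatewise inequalities. Interlacing once more, we get $s_{i-1}^-\le q_i\le s_i^+$, which is also true for $i=1$. Since $z^-\le z\le z^+$, the number $(\mathsf Ty)_i$ lies in the same interval. The lengths of these intervals sum to

$$\sum_j(z_j^+-z_j^-)+s_k^-=\tfrac12\sum_j(r_{j+1}-r_{j-1})+s_k^-\le2 .$$

This proves (6.6).

The function $\psi_i(c)=(c-F_i)^2+(c-y_i)^2/9$ is convex and $\frac{20}9$-Lipschitz on $[0,1]$. By (6.5) and (6.6),

$$\sum_i\psi_i(q_i)\le|y-F|^2+\tfrac{40}9.\tag{6.7}$$

On a block of equal $u_i$, neither $y^{(i)}$ nor $\psi_i$ depends on $i$, and $\mathsf M(f;(u_j)_{j\ne i})(u_i)$ is the mean of the $q_j$ over the block. By convexity, (6.7) remains true with these means in place of the $q_i$.

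We apply Lemma 6.1 to the examination times of the third block. With $h=\mathsf M(f;u_1,\dots,u_{k-1})$, take

$$v=\tfrac1{18}(h-f)^2(u),\qquad w=(h-F)^2(u)-(f-F)^2(u)+v .$$

The summation condition holds with $d=40/9$. Also $w=(h-f)[\frac{19}{18}(h-F)+\frac{17}{18}(f-F)]$, so $|w|\le2|h-f|$ and we may take $\kappa=72$. Finally $\mu_k=\ell(h)-\ell(f)$, and $N(\ell(\tilde f)-\ell(f))\le2\sum_k\mu_k$ by convexity. □

#### 6.4.4. End of the proof

Take $I=[0,1]$. Fix $m$ and $t\in S_m$ with $\ell(t)<\infty$, and define $A$ by (6.2). Let $\nu=\#\{i\le N:U_i\notin A\}$. Let $\rho$ be the conditional law, given the first block, of

$$\big(m,(\omega_i\mathbb I_A(U_i))_{i\le N},k\big),$$

where $\omega$ and $k$ are independent and uniform on $\{0,1\}^N$ and $\mathcal K$. Then $K(\rho,\pi)=L_m+(1+\nu)\log2$. Since $\mathbb E2^\nu=(1+G(A^c))^N\le e^{NG(A^c)}$, we have

$$4K(\rho,\pi)-4L_m-4\log2-4NG(A^c)\in\mathcal E(4).\tag{6.8}$$

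On $A^c$, every candidate satisfies $(f_\theta-F)^2-(t-F)^2\le1-(12/5)^2\le-4$. On $A$, we use Lemma 6.2, averaged over $\omega$. This gives

$$N\Big(\int\ell(f_\theta)\,d\rho-\ell(t)\Big)+4NG(A^c)-16D_m\log2\in\mathcal E(768).\tag{6.9}$$

When (6.8) and (6.9) are added, the terms $4NG(A^c)$ cancel. This is why no bound on $t$ is needed. We also add the variable of Lemma 6.3, applied conditionally on the first block, and obtain

$$N(\ell(F^\circ)-\ell(t))-16D_m\log2-4L_m-4\log2\in\mathcal E(780).$$

Next we apply Lemma 6.4 conditionally on the first two blocks. As $16\log2\le12$ and $(4+\frac{80}9)\log2\le9$,

$$\mathbb E\exp\Big(\frac{N\ell(\tilde F)}{1068}\Big)\le\exp\Big(\frac{N\ell(t)+12D_m+4L_m+9}{1068}\Big).$$

The left-hand side does not depend on $(m,t)$, so we may take the infimum on the right. This proves (4.1).

For (4.2), let $\rho$ be the point mass at the index of $\check F$, so that $K(\rho,\pi)\le\log2$. Lemmas 6.3 and 6.4 give $N(\ell(\tilde F)-\ell(\check F))-9\in\mathcal E(296)$. □

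### 6.5. Proof of Theorem 4.2

For the upper bound, use a single model of dimension $D$ containing $S$, with weight 0. If $D\le n^{1/3}$, apply (4.1). Otherwise apply (4.2) and (4.3), with $x+\log2$ in place of $x$.

For the lower bound, let $d=D\wedge\lfloor n^{1/3}\rfloor$, and let $S$ be the space of functions vanishing outside $\{1,\dots,d\}$. If $G$ is carried by this set, then $\inf_S\ell=0$. We use that the Kullback divergence between Bernoulli laws with parameters $p,q\in[1/4,3/4]$ is at most $\frac{16}3(p-q)^2$.

First let $G$ be uniform on $\{1,\dots,d\}$, and let $a=\frac18\sqrt{d/n}\le1/(8d)$. For $s\in\{-1,1\}^d$, the numbers

$$F_s(j)=\frac14+\frac{2j-1}{4d}+s_ja,\qquad j=1,\dots,d,$$

are increasing and lie in $[1/4,3/4]$, so they are the values of a cdf. If $s$ and $s'$ differ in one coordinate, the divergence between the laws of the samples is at most $\frac nd\cdot\frac{16}3\cdot4a^2=\frac13$. By Pinsker's inequality, their total variation distance is at most $1/2$.

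Given $\hat F$, estimate $s_j$ by the sign of $\hat F(j)-\frac14-\frac{2j-1}{4d}$, and let $\Delta$ be the number of errors. For a uniform $s$, each sign is wrong with probability at least $1/4$. So $\mathbb E_s\Delta\ge d/4$ for some $s$. As $\Delta\le d$, it follows that $\mathbb P_s(\Delta\ge d/8)\ge1/8>e^{-x}$. Since $\ell(\hat F)\ge a^2\Delta/d$, we get $\mathcal R_n(D,x)\ge d/(512n)$.

Now let $G$ be the point mass at 1, and let $F(1)=\frac12\pm a$ with $a=\frac18\sqrt{x/n}$. The divergence between the two laws of the sample is at most $x/3$. By the Bretagnolle–Huber inequality, one of the two error probabilities of any test is at least $\frac14e^{-x/3}$, which exceeds $e^{-x}$ for $x\ge3$. Hence $\mathcal R_n(D,x)\ge a^2=x/(64n)$. The two bounds give the result. □

### 6.6. Proof of Theorem 5.1

By scaling, we assume that $\sigma=1/6$, so that $|F|\le1/6$. We take $I=[-1/2,1/2]$.

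#### 6.6.1. A preliminary lemma

Given $m$ and $J$, let $V=\{(t(U_i))_{i\in J}:t\in S_m\}$, and let $\gamma$ be the standard Gaussian measure on $V$. Let $y^0$ be the orthogonal projection of $(F(U_i))_{i\in J}$ onto $V$. For $y\in V$, define

$$\Lambda(y)=\int_V\prod_{i\in J}\phi(s_iY_i)\;e^{-\langle s,y\rangle-|s|^2/2}\,\gamma(ds).$$

**Lemma 6.5.** *The function $\Lambda$ has a unique minimizer $\hat y$ on $V$, and*

$$\mathbb E\big(e^{|\hat y-y^0|^2/16}\mid U_1,\dots,U_N\big)\le2^{D_m/2}.$$

*Proof.* Change $s$ into $-s$ in $\Lambda(y')$. The Cauchy–Schwarz inequality and $\phi(z)\phi(-z)\ge1$ give

$$\sqrt{\Lambda(y)\Lambda(y')}\ge\int_Ve^{\langle s,y'-y\rangle/2-|s|^2/2}\gamma(ds)=2^{-\dim(V)/2}e^{|y-y'|^2/16}.$$

The function $\Lambda$ is finite and strictly convex, and this inequality shows that it is coercive. So $\hat y$ exists and is unique, and $e^{|\hat y-y^0|^2/16}\le2^{D_m/2}\Lambda(y^0)$.

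Given the design, the $Y_i$ are independent and $\mathbb E\phi(s_iY_i)\le\exp(s_iF(U_i)+s_i^2/2)$. Moreover $\sum_is_iF(U_i)=\langle s,y^0\rangle$ for $s\in V$. The conditional mean of $\Lambda(y^0)$ is therefore at most 1. □

#### 6.6.2. Construction and risk of the estimator

The candidates are now indexed by $\theta=(m,\omega,k,y)$, where $J=\{i<k:\omega_i=1\}$ and $y\in V$. The function $f_\theta$ is the truncation of $q_{m,J,y}$ to $[-1/6,1/6]$. Under $\pi$, the indices $m,\omega,k$ are independent, $m$ has probability proportional to $e^{-L_m}$, and $\omega,k$ are uniform. Given these, $y-\hat y$ has law $\gamma$. The estimator $F^\circ$ is the output of Step 2 on the second block, with $Y$ in place of $\delta$. Lemma 6.3 applies, since $\mathbb E((Y-c)^2\mid U)\le(\frac16+\frac12)^2\le1$ for $c\in I$.

Fix $m$ and $t\in S_m$ with $\ell(t)<\infty$. Under $\rho$, draw $(m,\omega,k)$ as in Section 6.4.4, so that $J$ is the set $J_k$ of (6.2). Then draw $y$ so that $y-y^0$ has law $\gamma$. We have

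$$K(\rho,\pi)\le L_m+\nu\log2+\frac12\int|\hat y-y^0|^2d\rho .$$

The set $J_k$ does not depend on the responses. So Lemma 6.5 gives $2\int|\hat y-y^0|^2d\rho-16D_m\log2\in\mathcal E(32)$. Treating $\nu$ as in (6.8), we get

$$4K(\rho,\pi)-4L_m-16D_m\log2-4NG(A^c)\in\mathcal E(36).\tag{6.10}$$

Consider the orthogonal projector associated with $S_m$ and the points $(U_i)_{i\in J_k}$, $u$. Write its last column as $(c(u),\eta_k(u))$. Then $c(u)\in V$, $q_{m,J_k,y}(u)=\langle c(u),y\rangle$ and $|c(u)|^2=\eta_k(u)-\eta_k^2(u)$. When $y-y^0$ has law $\gamma$, the prediction thus has variance at most $\eta_k(u)$. Its mean $q_k^0(u)$ is the prediction computed from the noiseless responses $F(U_i)$. Consequently

$$\int(f_\theta-F)^2(u)\,\rho(dy\mid\omega,k)\le(\bar q_k^0-F)^2(u)+\eta_k(u).\tag{6.11}$$

Indeed, if $q_k^0(u)\in I$, this holds because truncation reduces the distance to $F(u)$. Otherwise $|\bar q_k^0-F|(u)\ge1/3\ge|f_\theta-F|(u)$.

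The first term of (6.11) is controlled by Lemma 6.2, applied to the responses $F(U_i)\in I$. For the second, we use Lemma 6.1 as in the proof of Lemma 6.2, with $v=a(z)\eta_k(u)$ and $w=2v$. The diagonal entries of the projector lie in $[0,1]$ and sum to at most $D_m$. So we may take $\kappa=4$ and $d=3D_m$, and we obtain

$$2\sum_{k\in\mathcal K}\int_A\eta_k\,dG-12D_m\log2\in\mathcal E(32).$$

On $A^c$ we still have $(f_\theta-F)^2-(t-F)^2\le-4$. Hence

$$N\Big(\int\ell(f_\theta)\,d\rho-\ell(t)\Big)+4NG(A^c)-28D_m\log2\in\mathcal E(800).\tag{6.12}$$

Adding (6.10), (6.12) and the variable of Lemma 6.3, and using $44\log2\le31$, gives

$$N(\ell(F^\circ)-\ell(t))-31D_m-4L_m\in\mathcal E(844).$$

We take the infimum over $(m,t)$ as in Section 6.4.4. Undoing the scaling produces the factor $36\sigma^2$. □

## References

Aden-Ali, I., Cherapanamjeri, Y., Shetty, A. and Zhivotovskiy, N. (2023). Optimal PAC bounds without uniform convergence. arXiv:2304.09167.

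Azoury, K. S. and Warmuth, M. K. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning* **43**, 211–246.

Barron, A., Birgé, L. and Massart, P. (1999). Risk bounds for model selection via penalization. *Probab. Theory Related Fields* **113**, 301–413.

Brunel, E. and Comte, F. (2009). Cumulative distribution function estimation under interval censoring case 1. *Electron. J. Stat.* **3**, 1–24. arXiv:0803.2586.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* **48**, 1148–1185.

Chernozhukov, V., Fernández-Val, I. and Galichon, A. (2009). Improving point and interval estimators of monotone functions by rearrangement. *Biometrika* **96**, 559–575.

Efromovich, S. (2021). Sharp minimax distribution estimation for current status censoring with or without missing. *Ann. Statist.* **49**, 568–589.

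Efromovich, S. (2022). Efficient nonparametric estimation of distribution for current status censoring. *Electron. J. Stat.* **16**, 998–1057.

Forster, J. and Warmuth, M. K. (2002). Relative expected instantaneous loss bounds. *J. Comput. System Sci.* **64**, 76–102.

Groeneboom, P. and Wellner, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation*. Birkhäuser.

Koltchinskii, V. (2011). *Oracle Inequalities in Empirical Risk Minimization and Sparse Recovery Problems*. Lecture Notes in Math. 2033, Springer.

Mathiasen, M. E., Qian, J. and Zhivotovskiy, N. (2026). An optimal agnostic PAC algorithm. arXiv:2608.06363.

Mourtada, J., Vaškevičius, T. and Zhivotovskiy, N. (2022). Distribution-free robust linear regression. *Math. Stat. Learn.* **4**, 253–292. arXiv:2102.12919.

Plancade, S. (2013). Adaptive estimation of the conditional cumulative distribution function from current status data. *J. Statist. Plann. Inference* **143**. arXiv:1110.5927.

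Tajdini, A., Lee, J. C. H., Scarlett, J. and Jamieson, K. (2026). Optimal linear regression without a variance. arXiv:2611.27983.

van de Geer, S. (1993). Hellinger-consistency of certain nonparametric maximum likelihood estimators. *Ann. Statist.* **21**, 14–44.

van der Hoeven, D., Zhivotovskiy, N. and Cesa-Bianchi, N. (2023). High-probability risk bounds via sequential predictors. arXiv:2308.07588.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Vovk, V. (2001). Competitive on-line statistics. *Internat. Statist. Rev.* **69**, 213–248.

Wintenberger, O. (2017). Optimal learning with Bernstein online aggregation. *Machine Learning* **106**, 119–141.
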